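# A short proof of Székelyhidi's theorems on the Kähler–Ricci flow and on deformations of cscK metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Székelyhidi proved that a K-polystable Fano manifold is Kähler–Einstein if its Mabuchi energy is bounded below and its Kähler–Ricci flow has bounded curvature. The substance of his paper is a deformation theorem: a K-polystable small deformation of a cscK manifold is cscK. We prove both results without Kuranishi theory, non-integrable complex structures or moment maps. The flow theorem needs only a linear slice in the Hilbert scheme. For the deformation theorem, we minimise the Calabi energy on orbit closures in this slice, near a counterexample with smallest automorphism group.

## 1. Introduction

A polarised manifold $(M,L)$ is a compact connected complex manifold with an ample line bundle. We call it *cscK* if $2\pi c_1(L)$ contains a Kähler metric of constant scalar curvature. A *small deformation* $(M',L')$ is obtained by changing the complex structure of $M$ and the $\bar\partial$-operator of $L$ by a $C^\infty$-small amount.

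We use only one consequence of K-polystability: if a test configuration has smooth central fibre and zero Donaldson–Futaki invariant, then its central and general fibres are isomorphic. As usual, the general fibre may be polarised by a power of $L$.

We prove the two main results of [Sz1].

**Theorem 1.** *Let $M$ be a Fano manifold. Suppose that the Riemann curvature tensor is uniformly bounded along the normalised Kähler–Ricci flow, that the Mabuchi functional is bounded below, and that $(M,K_M^{-1})$ is K-polystable. Then $M$ admits a Kähler–Einstein metric.*

**Theorem 2.** *Let $(M,L)$ be cscK. Every sufficiently small deformation $(M',L')$ has a test configuration whose central fibre is smooth and cscK. In particular, if $(M',L')$ is K-polystable, then it is cscK.*

As in [Sz1], the central fibre can itself be taken to be a small deformation of $M$. Nothing is assumed about automorphisms or obstructions to deformations.

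### Previous proofs

In [Sz1], Theorem 1 is deduced in a few lines from Theorem 2 and a convergence theorem for the flow. Theorem 1 is now also contained in the much deeper solution of the Yau–Tian–Donaldson conjecture for Fano manifolds [CDS, Ti, CSW].

Theorem 2 has not been superseded in this way. The general existence theorems for cscK metrics [BJ, DZ, Tr] assume stronger stability conditions, and Liu [Liu] has shown that K-polystability alone is not sufficient in general. I know of three approaches to Theorem 2.

* Székelyhidi [Sz1] and Brönnle [Br] construct an equivariant Kuranishi slice of almost complex structures. They perturb it and find zeros of the Donaldson–Fujiki moment map on it. Ortu [Or] has pointed out a gap in this argument.
* Chen and Sun [CS] study the Calabi flow near a cscK metric. They use a Łojasiewicz inequality, the Kuranishi slice and a normal form for Hamiltonian actions.
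* Ortu [Or, Appendix A] gives the simplest complete proof that I know. She applies the implicit function theorem to the Chern scalar curvature over the Kuranishi slice. The theorem of Dervan and Hallam [DH] then gives a moment map for the Weil–Petersson Kähler form. She concludes using the convergence and stability of the moment map flow and a description of its limits.

### What is new

The new contribution is the proof of Theorem 2. It uses no Kuranishi theorem, moment map, Weil–Petersson form, Kempf–Ness theorem, gradient flow or Łojasiewicz inequality. Its nonlinear analysis consists of one application of the implicit function theorem. Two observations make this possible.

1. We reduce the Euler–Lagrange equation of the *Calabi energy* to finite dimensions, instead of the cscK equation. This gives a continuous function whose critical points along orbits are cscK. The reduction need not be equivariant or holomorphic, and the parameter space may be singular.
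2. We work near a cscK limit of counterexamples whose automorphism group has *least dimension*. This keeps minimisers away from the boundary of the slice without any convexity argument or quantitative estimate. It also reduces the invariant theory to Hilbert's null-cone criterion.

Theorem 1 follows from Theorem 2, but it needs only the elementary first part of the argument, so we prove it directly in Section 4. That shortcut is Donaldson's observation that a boundary point of an orbit is reached by a one-parameter subgroup if its stabiliser is reductive [D2, Proposition 1]. It is used in the same way in [CDS, CSW]. We include its proof, and claim no novelty for it or for the linear slice, which is an elementary form of Luna's.

Finite-dimensional reduction of an energy is a classical device; see [Si], and [LS, CS] in the present setting. The Calabi energy is minimised on a slice in [TvC], within the moment map framework.

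## 2. Standard facts

Besides basic elliptic theory and algebraic geometry, we use the following. Write $n$ for the complex dimension, $S$ for the scalar curvature and $\hat S$ for its average. Put
$$\operatorname{Cal}(\omega)=\int (S-\hat S)^2\,\omega^n .$$

**(F1) The Hilbert scheme** [Ni]. Let $R_j$ be the space of forms of degree $j$ on $\mathbb P^N$, and fix a Hilbert polynomial $P$. There is an $m\geq1$ with the following properties. For every subscheme $X$ with Hilbert polynomial $P$ and every $j\ge m$, we have $R_j/I_j(X)=H^0(X,\mathcal O(j))$, and the higher cohomology of $\mathcal O_X(j)$ vanishes. The map $X\mapsto I_m(X)$ is a closed embedding of the Hilbert scheme in a Grassmannian.

The universal family is flat and proper, so it is a submersion near a smooth fibre. Nearby fibres are therefore smooth submanifolds, varying continuously in $C^\infty$.

**(F2) Automorphisms** (Matsushima, Lichnerowicz; see [LS] and [Sz2, Ch. 4]). A holomorphic vector field on a polarised manifold lifts to the line bundle if and only if it has a zero. If the manifold is cscK, the connected linear algebraic group generated by these fields is reductive.

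**(F3) The Hilbert–Mumford criterion** [MFK, Ch. 2]. Let a complex reductive group $G$ act linearly on a finite-dimensional vector space. If $0\in\overline{Gz}$, then $\lim_{t\to0}\lambda(t)z=0$ for some one-parameter subgroup $\lambda:\mathbb C^*\to G$.

**(F4) The Futaki invariant** [D1, §2.2], [Sz2]. This is a linear functional on holomorphic vector fields, depending only on the Kähler class. It vanishes if the class is cscK. If $\omega$ is *extremal*, meaning that $\nabla S$ is holomorphic, its value on $\nabla S$ is a nonzero multiple of $\operatorname{Cal}(\omega)$.

For a $\mathbb C^*$-action on a polarised manifold $(X,L)$, the total weight of $\sum_q(-1)^qH^q(X,L^j)$ is a polynomial in $j$ of degree at most $n+1$. Together with the Hilbert polynomial, it determines the Donaldson–Futaki invariant. This equals the Futaki invariant of the generator, up to a nonzero factor.

**(F5) Variation formulas** (Calabi; see [Sz2, Ch. 4]). Let $\mathcal D=\bar\partial\nabla^{1,0}$. Along a path of Kähler metrics with $\dot\omega=i\partial\bar\partial f$,
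$$\frac{d}{dt}\operatorname{Cal}(\omega)=\int f\,\mathcal E(\omega),\qquad \mathcal E(\omega)=-2(\mathcal D^*\mathcal D S)\,\omega^n .$$
The real form $\mathcal E(\omega)$ vanishes exactly when $\omega$ is extremal. At a cscK metric, $\mathbb L=\mathcal D^*\mathcal D$ is a real self-adjoint elliptic operator of order four, and $\dot S=-\mathbb Lf$. Since $\mathcal D$ kills constants for every metric, the linearisation of $\mathcal E$ there is $f\mapsto 2(\mathbb L^2f)\,\omega^n$.

**(F6) Compactness** (used only for Theorem 1). Suppose the curvature is uniformly bounded along a normalised Kähler–Ricci flow on a Fano manifold. Then each covariant derivative of the curvature is uniformly bounded [Sh], and balls of a fixed small radius have volume uniformly bounded below [Pe, §4]. Since the total volume is constant, the diameter is bounded. By Cheeger–Gromov compactness [Ha], every sequence of metrics along the flow has a subsequence that converges smoothly modulo diffeomorphisms.

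## 3. Hilbert points and a linear slice

Fix a polarised manifold $(M,L)$. Choose $r$ such that $L^r$ is very ample and $H^1(M,L^r)=0$. Embed $M$ in $\mathbb P^N$ by a basis of $H^0(M,L^r)$, and apply (F1) to its Hilbert polynomial $P$.

The Plücker embedding places the Hilbert scheme in $\mathbb P(W)$, where $W=\Lambda^{P(m)}R_m^*$. Let $H$ be the cone over it, a closed subset of $W\setminus\{0\}$ in the classical topology. Write $X_x\subset\mathbb P^N$ for the subscheme given by $x\in H$, and let $x_0\in H$ represent $M$.

The group $\Gamma=GL(N+1,\mathbb C)$, with Lie algebra $\mathfrak{gl}$, acts linearly on $W$, and $X_{\gamma x}=\gamma X_x$. Scalars act with nonzero weight. Thus the orbits in $H$ are exactly the projective equivalence classes.

Take a small open neighbourhood $U_0$ of $x_0$ in $H$, and put $U=\Gamma U_0$. By (F1) and semicontinuity of $h^0$, each $X_x$ with $x\in U$ is smooth, connected and embedded by a complete linear system. Call $x\in U$ *cscK* if $(X_x,\mathcal O(1))$ is cscK.

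Let $G_x$ be the identity component of the stabiliser of the vector $x\in U$. It is a finite cover of the connected group of projective automorphisms of $X_x$. By (F2), its Lie algebra is the space of holomorphic vector fields on $X_x$ with a zero, and $G_x$ is reductive when $x$ is cscK.

We say that $x\in U$ *degenerates to* $y\in U$ if $\lim_{t\to0}\lambda(t)x=y$ for some one-parameter subgroup $\lambda$ of $\Gamma$, possibly trivial. Pulling back the universal family along the resulting map $\mathbb C\to H$ gives a test configuration for $X_x$ with central fibre $X_y$. This yields the following statement.

> **(†)** If $(X_x,\mathcal O(1))$ is K-polystable and $x$ degenerates to a cscK point $y$, then $x$ is cscK.

Indeed, the Donaldson–Futaki invariant vanishes by (F4), so $X_y\cong X_x$. Then $\dim G_y=\dim G_x$. The boundary of an orbit consists of orbits of smaller dimension, so $y\in\Gamma x$.

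**Lemma 3.** *If $(M_k,L_k)\to(M,L)$ in $C^\infty$, then for large $k$ we have $(M_k,L_k^r)\cong(X_{x_k},\mathcal O(1))$, where $x_k\to x_0$ in $H$.*

*Proof.* Choose convergent Hermitian metrics on the manifolds and line bundles. Since $H^1(M,L^r)=0$, the Laplacians $\Box_k$ on $L_k^r$-valued $(0,1)$-forms are uniformly invertible for large $k$. For $s\in H^0(M,L^r)$, the sections
$$s-\bar\partial_k^*\,\Box_k^{-1}\,\bar\partial_k s$$
are holomorphic on $M_k$ and converge smoothly to $s$.

Applying this to our basis gives embeddings of $M_k$ converging to that of $M$. Their Hilbert polynomial is $P$, by Riemann–Roch. Any limit of the subspaces $I_m(M_k)$ consists of forms vanishing on $M$, and so equals $I_m(M)$ by dimension. Hence the Hilbert points converge. ∎

Now let $v\in U$ be any cscK point. Put $G=G_v$, with Lie algebra $\mathfrak g$. Since $G$ is reductive, there is a $G$-invariant decomposition
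$$W=\mathfrak{gl}\cdot v\ \oplus\ V .$$
The affine space $v+V$ is $G$-invariant. Fix any norm on $W$ and set
$$Z=\{x\in H\cap(v+V):\ |x-v|\le\varepsilon\}.$$
For small $\varepsilon>0$ this is a compact subset of $U$. We shall decrease $\varepsilon$ finitely many times.

**Lemma 4.** *For small $\varepsilon$ the following hold.*

*(a) If $x_k\to v$ in $H$, then for large $k$ there are points $x_k'\in Z\cap\Gamma x_k$ with $x_k'\to v$.*

*(b) If $x\in Z$, $a\in\mathfrak{gl}$ and $ax\in V$, then $a\in\mathfrak g$. In particular, $G_x\subset G$.*

*Proof.* (a) The action map $\Gamma\times(v+V)\to W$ is a submersion at $(1,v)$.

(b) For $x\in v+V$, the rule $a\mapsto ax$ defines a linear map $\mathfrak{gl}/\mathfrak g\to W/V$. It is an isomorphism at $x=v$, and hence for $x$ near $v$. ∎

## 4. Proof of Theorem 1

**A Kähler–Einstein limit.** Write the flow as
$$\dot\omega=\omega-\operatorname{Ric}(\omega)=i\partial\bar\partial u,$$
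so that $n-S=\Delta u$. Up to a positive constant, the time derivative of the Mabuchi functional is
$$-\int u\,(S-n)\,\omega^n=-\int|\partial u|^2\,\omega^n .$$
The lower bound therefore gives times $t_k\to\infty$ at which $\|\partial u\|_{L^2}\to0$.

By (F6), after taking a subsequence and pulling back by diffeomorphisms, the metrics at these times converge smoothly. The pulled-back complex structures $J_k$ are orthogonal and parallel, so a further subsequence of them converges smoothly too. We obtain a Kähler manifold $(M_\infty,\omega_\infty)$.

The identity $[\operatorname{Ric}(\omega_k)]=[\omega_k]$ passes to the limit. For every smooth function $f$,
$$\Big|\int f\,(S(\omega_k)-n)\,\omega_k^n\Big|\le\|\partial f\|_{L^2}\,\|\partial u_k\|_{L^2}\longrightarrow0 ,$$
so $S(\omega_\infty)=n$. A cscK metric in $2\pi c_1$ is Kähler–Einstein, because its Ricci potential is harmonic. Thus $M_\infty$ is a Kähler–Einstein Fano manifold.

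Identify the anticanonical bundles by the projections $\Lambda^nT^{1,0}_{J_k}\to\Lambda^nT^{1,0}_{J_\infty}$. Their $\bar\partial$-operators then converge. So $(M_\infty,K_{M_\infty}^{-1})$ is a smooth limit of copies of $(M,K_M^{-1})$.

**The test configuration.** Apply Section 3 to $(M_\infty,K_{M_\infty}^{-1})$, with $v=x_0$. Lemmas 3 and 4(a) give points $x_k\to v$ in $Z$, all representing $(M,K_M^{-r})$. They lie in a single $\Gamma$-orbit $O$.

Let $Y$ be an irreducible component of the quasi-affine variety $O\cap(v+V)$ that contains $x_k$ for infinitely many $k$, and let $x$ be one of these points. Since $G$ is connected, it preserves $Y$. By Lemma 4(b),
$$T_xY\ \subset\ (\mathfrak{gl}\cdot x)\cap V\ =\ \mathfrak g\cdot x .$$
Hence $Gx$ is dense in $Y$, and so $v\in\overline{Gx}$. Since $G$ fixes $v$, we may apply (F3) to $x-v$. It shows that $x$ degenerates to $v$. By (†), $(M,K_M^{-1})$ is cscK, so $M$ is Kähler–Einstein. ∎

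## 5. The Calabi energy on the slice

We return to an arbitrary cscK point $v\in U$, with $G$ and $Z$ as in Section 3. Write $X=X_v$. All Kähler metrics below lie in $2\pi c_1(\mathcal O(1))$.

**Lemma 5.** *For small $\varepsilon$ and all $x\in Z$, every extremal metric on $X_x$ is cscK.*

*Proof.* For $m\le j\le m+n+1$, choose a $G$-invariant complement $Q_j$ to $I_j(X)$ in $R_j$. For $x$ near $v$, the restriction map $Q_j\to H^0(X_x,\mathcal O(j))$ is injective, and hence bijective by dimension.

Let $\lambda$ be a one-parameter subgroup of $G_x$. It lies in $G$ by Lemma 4(b), so
$$H^0(X_x,\mathcal O(j))\cong Q_j\cong H^0(X,\mathcal O(j))$$
as representations of $\lambda$. The two weight polynomials agree at $n+2$ values of $j$, so they coincide. By (F4), the Futaki invariant of $\lambda$ on $X_x$ equals that on $X$, which is zero.

If $\omega$ is extremal on $X_x$, then $J\nabla S$ is a holomorphic Killing field with a zero. It therefore lies in the Lie algebra of a compact torus in $G_x$. This Lie algebra is spanned by generators of circle subgroups, on which the Futaki invariant vanishes by the previous paragraph. So the Futaki invariant of $\nabla S$ vanishes, and $\operatorname{Cal}(\omega)=0$. ∎

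**Proposition 6.** *For small $\varepsilon$ there is a continuous function $c:Z\to[0,\infty)$, with $c(v)=0$, such that $x\in Z$ is cscK in each of the following cases:*

*(i) $c(x)=0$;*

*(ii) $|x-v|<\varepsilon$, and $g\mapsto c(gx)$ has a local minimum at $1\in G$.*

*Proof.* Let $\omega_v$ be a cscK metric on $X$, and let $E=\ker\mathbb L$. This is the finite-dimensional space of real functions on $X$ with holomorphic gradient. Orthogonal complements are taken in $L^2(\omega_v^n)$.

*Step 1: construction of $c$.* Write $\omega_v=\omega_{FS}|_X+i\partial\bar\partial\psi$, and extend $\psi$ smoothly to $\mathbb P^N$. The closed $(1,1)$-form $\Omega=\omega_{FS}+i\partial\bar\partial\psi$ restricts to $\omega_v$ on $X$.

Let $\pi$ be a smooth retraction of a tubular neighbourhood of $X$ onto $X$. For $x\in Z$, it restricts to a diffeomorphism $X_x\to X$, whose inverse we call $\sigma_x$. By (F1), the map $\sigma_x:X\to\mathbb P^N$ depends continuously on $x$ in $C^\infty$. It depends smoothly on $x$ along $G$-orbits, since $\sigma_{gx}=g\circ(\pi\circ g|_{X_x})^{-1}$.

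For $x\in Z$ and small real $\phi\in C^{8,\alpha}(X)$, define a Kähler metric on $X_x$ and a function on $X$ by
$$\omega(x,\phi)=\big(\Omega+i\partial\bar\partial(\phi\circ\pi)\big)\big|_{X_x},\qquad F(x,\phi)=\frac{\sigma_x^*\,\mathcal E(\omega(x,\phi))}{\omega_v^n}\in C^{0,\alpha}(X).$$
Pointwise, $F$ is a smooth function of the 8-jet of $\phi$ and a finite jet of $\sigma_x$. So $F$ and $D_\phi F$ are continuous in $(x,\phi)$, and smooth when $x$ varies along an orbit.

By (F5), $F(v,0)=0$ and $D_\phi F(v,0)=2\mathbb L^2$. This operator induces an isomorphism
$$C^{8,\alpha}\cap E^\perp\longrightarrow C^{0,\alpha}/E .$$
Apply the implicit function theorem with $x$ as a continuous parameter. After decreasing $\varepsilon$, we obtain a continuous map $x\mapsto\phi_x\in C^{8,\alpha}$ on $Z$ such that
$$\phi_v=0,\qquad \phi_x\in E^\perp,\qquad F(x,\phi_x)\in E. \tag{1}$$
By local uniqueness and the smooth implicit function theorem, this map is smooth along orbits. Each $\phi_x$ is a smooth function, since it solves an elliptic equation with smooth right-hand side. Set
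$$\omega_x=\omega(x,\phi_x),\qquad c(x)=\operatorname{Cal}(\omega_x).$$
Then $c$ is continuous, $c(v)=0$, and assertion (i) is clear.

*Step 2: the action of $G$ supplies the directions in $E$.* For $e\in E$, the holomorphic field $\frac12\nabla e$ has a zero. It is therefore induced by a unique $a_e\in\mathfrak g$. Let $\xi_e$ be the real vector field that $a_e$ induces on $\mathbb P^N$.

By the $\partial\bar\partial$-lemma, $\mathcal L_{\xi_e}\Omega=i\partial\bar\partial h_e$ for a real function $h_e$ on $\mathbb P^N$. On $X$, this form restricts to $\frac12\mathcal L_{\nabla e}\omega_v=i\partial\bar\partial e$. We can thus fix the additive constant by requiring
$$h_e|_X=e .$$
Both $\xi_e$ and $h_e$ are linear in $e$. Hence
$$q_x(e)=\int_X e\cdot\sigma_x^*\big(h_e+\xi_e(\phi_x\circ\pi)\big)\,\omega_v^n$$
is a quadratic form on $E$, depending continuously on $x$. Since $q_v(e)=\int_X e^2\,\omega_v^n$, we may decrease $\varepsilon$ so that $q_x$ is positive definite for all $x\in Z$.

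*Step 3: proof of (ii).* Let $x$ be as in (ii). Put $e=F(x,\phi_x)\in E$ and $g_t=\exp(ta_e)$. For small real $t$, consider the metrics
$$g_t^*\omega_{g_tx}=\big(g_t^*\Omega+i\partial\bar\partial(\phi_{g_tx}\circ\pi\circ g_t)\big)\big|_{X_x}$$
on the fixed manifold $X_x$. Their Calabi energy is $c(g_tx)$. They form a differentiable path of $C^2$ metrics, whose derivative at $t=0$ is
$$i\partial\bar\partial\big(h_e+\xi_e(\phi_x\circ\pi)+\dot\phi\circ\pi\big)\big|_{X_x},\qquad \dot\phi=\frac{d}{dt}\Big|_{t=0}\phi_{g_tx}.$$
We have $\sigma_x^*\mathcal E(\omega_x)=e\,\omega_v^n$ by definition, and $\dot\phi\in E^\perp$ by (1). So (F5) gives
$$0=\frac{d}{dt}\Big|_{t=0}c(g_tx)=q_x(e)+\int_X e\,\dot\phi\;\omega_v^n=q_x(e).$$
Thus $e=0$, which means that $\omega_x$ is extremal. By Lemma 5 it is cscK. ∎

## 6. Proof of Theorem 2

Apply Section 3 to the cscK manifold $(M,L)$. Call a point of $U$ *bad* if it does not degenerate to any cscK point of $U$. Let $B$ be the closure in $W$ of the set of bad points. Badness is $\Gamma$-invariant, so $B$ is $\Gamma$-invariant.

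**Claim.** *$B$ contains no cscK point of $U$.*

Suppose otherwise. Among the cscK points of $B\cap U$, choose $v$ with $\dim G_v$ least. Take $G=G_v$, $Z$ and $c$ as above. If $w\in Z\cap B$ is cscK, then $G_w\subset G$ by Lemma 4(b), while $\dim G_w\ge\dim G$ by the choice of $v$. Since $G$ is connected,
$$\text{every cscK point of }Z\cap B\text{ is fixed by }G. \tag{2}$$

By Lemma 4(a), there are bad points $x_k\in Z$ with $x_k\to v$. Let $y_k$ minimise $c$ on the compact set $Z\cap\overline{Gx_k}$, which is contained in $B$. Pass to a subsequence so that $y_k\to y\in Z\cap B$.

We first show that $y=v$. Since $0\le c(y_k)\le c(x_k)\to0$, we have $c(y)=0$. So $y$ is cscK by Proposition 6(i), and it is fixed by $G$ by (2). Let $p:W\to W^G$ be the $G$-equivariant linear projection onto the fixed vectors. It is constant on closures of $G$-orbits, so
$$y=p(y)=\lim p(y_k)=\lim p(x_k)=p(v)=v .$$

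We may therefore fix $k$ with $|y_k-v|<\varepsilon$. For $g\in G$ near $1$, the point $gy_k$ lies in $Z\cap\overline{Gx_k}$, so $c(gy_k)\ge c(y_k)$. By Proposition 6(ii), $y_k$ is cscK. By (2), it too is fixed by $G$.

It follows that $0\in\overline{G(x_k-y_k)}$. By (F3), $x_k$ degenerates to the cscK point $y_k$. This contradicts the badness of $x_k$ and proves the claim.

The point $x_0$ representing $M$ is cscK, so it has a neighbourhood containing no bad point. By Lemma 3, for every sufficiently small deformation $(M',L')$, the pair $(M',L'^{\,r})$ is represented in this neighbourhood. It therefore has a test configuration with smooth cscK central fibre. That fibre is represented by a point of $U_0$, which we were free to choose arbitrarily small. Finally, if $(M',L')$ is K-polystable, then it is cscK by (†). ∎
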